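\documentclass[leqno,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{A short proof of Ziegler's criterion for the $p$-kernels in an isogeny class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ziegler described the $p$-kernels of the $p$-divisible groups with a given Newton polygon by means of products of Iwahori double cosets in the general linear group. We give a short proof of his theorem, for all Newton polygons and in both mixed and equal characteristic. Apart from basic facts on algebraic groups, it uses only the Dieudonn\'e--Manin classification.
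\end{abstract}

\section{Introduction}

Over an algebraically closed field $k$ of characteristic $p>0$, isogenous $p$-divisible groups can have non-isomorphic $p$-kernels. In \cite{Zie}, Ziegler found a computable description of all the $p$-kernels within one isogeny class, and thereby of the non-empty Ekedahl--Oort strata of the corresponding Rapoport--Zink space. The purpose of this article is to give a simpler proof of that result. Its consequence for affine Deligne--Lusztig varieties is recovered in Section \ref{DLSection}.

We phrase everything in terms of Dieudonn\'e modules over a ring $\CO$, which is $W(k)$ or $k[[t]]$, with uniformizer $\epsilon=p$ or $\epsilon=t$. Taking the $p$-kernel corresponds to passing from $M$ to its truncation $M/\epsilon M$. So the problem is to decide whether a $1$-truncated Dieudonn\'e module has a lift with a prescribed Newton polygon $\CP$.

The answer involves the following objects, all defined in Section \ref{Prelim}. Let $(h,d)$ be the endpoint of $\CP$, let $W$ be the Weyl group of $\GL_h$ and let $\CI\subset \GL_h(\CO)$ be the standard Iwahori subgroup. The cocharacter $\mu=(1,\dots,1,0,\dots,0)$ has $d$ entries $1$, its type is $I$, and $\tau=w_0w_{0,I}\epsilon^\mu$. For $w\in{}^IW$, the module with Frobenius matrix $w\tau$ has truncation $Z_w$. The minimal module with Newton polygon $\CP$ has Frobenius matrix $x_\CP$, and $\eta_\lambda$ is the permutation which sorts a cocharacter $\lambda$ within each block of $x_\CP$.

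\begin{theorem}[Ziegler; cf.\ Theorem \ref{Main}]\label{MainIntro}
For $w\in{}^IW$, these two conditions are equivalent:
\begin{enumerate}[(i)]
\item Some lift of $Z_w$ has Newton polygon $\CP$.
\item There are $y\in W$ and a cocharacter $\lambda$ such that $x_\lambda:=\eta_\lambda^{-1}\epsilon^{-\lambda}x_\CP\epsilon^\lambda\eta_\lambda$ lies in $W\epsilon^\mu W$ and $w\tau\in\CI y\CI x_\lambda\CI y^{-1}\CI$.
\end{enumerate}
\end{theorem}

The full statement \cite[Theorem 5.4]{Zie} has two further equivalent conditions, one of which is the existence of a so-called compatible filtration on $Z_w$. We prove the equivalence of all four. Two slips in the conventions printed in \cite{Zie}, concerning $\mu$ and the direction in which $\eta_\lambda$ sorts, have to be corrected for the theorem to hold (see Remark \ref{Conventions}).

\medskip

The argument runs as follows. A lift gives a compatible filtration by intersection with a chain of lattices (Subsection \ref{FilSection}). This step is the same as in \cite{Zie} and goes back to Manin \cite{Man} and de Jong--Oort \cite{JO}. The simplification lies in the three remaining steps.

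First, suppose that $M/\epsilon M$ has a compatible filtration. Instead of normalizing $F$ in one basis, we use two bases of $M$ adapted to the filtration, one in the source of $F$ and one in its target. Their vectors can be chosen in independent pairs so that $F$ has matrix exactly $x_\lambda$. The two bases differ by an element of $\CI$, so in either of them alone $F$ has its matrix in $\CI x_\lambda\CI$ (Subsection \ref{BasesSection}).

Second, if $F$ has matrix $ax_\lambda$ with $a\in\CI$, we erase the entries of $a$ below the diagonal. This leaves the truncation unchanged. The new Frobenius shifts the chain of lattices in the same way as $x_\CP$ does, so its Newton polygon is $\CP$ (Proposition \ref{Triangular}).

Third, all elements of $\CI w\tau\CI$ have the same truncation, because a certain action of the Borel subgroup on itself has finite stabilizers (Lemma \ref{OneClass}).

These steps replace the classification of graded $1$-truncated modules in \cite[Section 3]{Zie}, the construction of a lift by double induction and the estimate of its slopes in \cite[Subsection 4.3]{Zie}, and the reconstruction of a filtration from a matrix in \cite[Theorem 5.3]{Zie}. They also remove the dependence of the proof on Viehmann's classification of truncations \cite{Vie}.

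We know of no other proof of Ziegler's criterion besides the original one. Criteria of a different shape are given by the algorithms of G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR} and, for a single slope, by G\"ortz, He and Nie \cite{GHN}. For the supersingular locus of the Siegel variety, see the recent work of Muller \cite{Mul} and Shimada \cite{Shi}.

\section{Preliminaries}\label{Prelim}

\subsection{Setup}

Our terminology is that of \cite{Zie}:
\begin{itemize}
\item $k$, $\CO$ and $\epsilon$ are as above, and $L=\CO[1/\epsilon]$. A bar denotes reduction modulo $\epsilon$.
\item $\sigma$ denotes the $p$-th power map of $k$ and its standard lift to $\CO$ and $L$, which fixes $\epsilon$. It acts on matrices entrywise.
\item A \emph{Dieudonn\'e module} consists of a free $\CO$-module $M$ of finite rank and maps $F,V\colon M\to M$, respectively $\sigma$-linear and $\sigma^{-1}$-linear, with $FV=VF=\epsilon$.
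\item A \emph{$1$-truncated Dieudonn\'e module} consists of a $k$-vector space $Z$ of finite dimension and such semilinear maps with $\ker F=\im V$ and $\ker V=\im F$. The \emph{truncation} $M/\epsilon M$ is an example. If it is isomorphic to $Z$, then $M$ is a \emph{lift} of $Z$.
\end{itemize}
We fix a Newton polygon $\CP=(\nu_1,\dots,\nu_N)$, that is, rational numbers $0\le\nu_1\le\dots\le\nu_N\le1$, and attach the following data to it:
\begin{itemize}
\item $n_i,m_i\ge0$ are the coprime integers with $\nu_i=n_i/h_i$, where $h_i=n_i+m_i$. We put $h=\sum h_i$ and $d=\sum n_i$. The \emph{blocks} are the consecutive intervals of lengths $h_1,\dots,h_N$ in $\{1,\dots,h\}$.
\item $B\subset\GL_h$ is the upper triangular subgroup and $K=\GL_h(\CO)$. We put $\CI=\{g\in K\mid\bar g\in B(k)\}$ and $K_1=\{g\in K\mid\bar g=1\}$.
\item $W=S_h\subset K$, where $w$ maps the $r$-th standard basis vector to the $w(r)$-th one.
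\item Cocharacters are written $\lambda\in\BZ^h$, and $\epsilon^\lambda=\diag(\epsilon^{\lambda_1},\dots,\epsilon^{\lambda_h})$.
\item $\mu=(1,\dots,1,0,\dots,0)$ has $d$ entries $1$. The simple reflections fixing $\mu$ form the set $I$ and generate the group $W_I$.
\item ${}^IW$ is the set of those $w\in W$ which are shortest in $W_Iw$. Equivalently, $w^{-1}$ is increasing on $\{1,\dots,d\}$ and on $\{d+1,\dots,h\}$.
\item $w_0\in W$ and $w_{0,I}\in W_I$ are the longest elements, and
\[
\tau=w_0w_{0,I}\epsilon^\mu=\mat{0}{1_{h-d}}{\epsilon1_d}{0}.
\]
\item $g\sim g'$ means that $g'=\gamma g\sigma(\gamma)^{-1}$ for some $\gamma\in K$.
\end{itemize}
Note that $\gamma g\sim g\sigma(\gamma)$ for $\gamma\in K$. Thus, up to $\sim$, an element of a double coset $\CI x\CI$ can be moved into $\CI x$, and also into $x\CI$.

\subsection{Truncations and Iwahori double cosets}

For $g\in K\epsilon^\mu K$, let $M_g$ be $\CO^h$ with $F=g\sigma$ and $V=\sigma^{-1}\circ\epsilon g^{-1}$, and let $Z(g)$ be its truncation. The relation $\sim$ describes change of basis. Multiplying $g$ on either side by an element of $K_1$ does not affect the reductions of the integral matrices $g$ and $\epsilon g^{-1}$. Therefore
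\begin{equation}\label{SameTruncation}
Z(g)\cong Z(g')\quad\text{if $g\sim g'$ or $g'\in K_1gK_1$.}
\end{equation}
For $w\in{}^IW$ put $Z_w=Z(w\tau)$. By \cite[Theorem 1.1(1)]{Vie}, each $Z(g)$ is isomorphic to exactly one $Z_w$. This explains the interest of the $Z_w$, but we will not use it. The next lemma is a consequence of \cite[Theorem 1.1(2)]{Vie}. We prove it directly, by the orbit argument familiar from Lang's theorem (cf.\ \cite{Mue}).

\begin{lemma}\label{OneClass}
If $w\in{}^IW$ and $g\in\CI w\tau\CI$, then $Z(g)\cong Z_w$.
\end{lemma}
\begin{proof}
Write $b\in\CI$ in block form, with $b_1$ of size $h-d$ and $b_4$ of size $d$. Then
\begin{equation}\label{TauConj}
b=\mat{b_1}{b_2}{\epsilon b_3}{b_4},\qquad \tau^{-1}b\tau=\mat{b_4}{b_3}{\epsilon b_2}{b_1}.
\end{equation}
So $\tau$ normalizes $\CI$, and $g=\gamma\tau$ with $\gamma\in\CI w\CI$. Hence $g\sim\tau\sigma(\gamma)\in\CI\tau w\CI$, and so $g\sim\tau wa$ for some $a\in\CI$.

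In the same block notation, put $\theta(b)=w^{-1}\diag(b_4,b_1)w$ for $b\in B(k)$. This matrix is upper triangular because $w\in{}^IW$. Thus $\theta$ is an endomorphism of $B(k)$, and
\[
b*z=\theta(b)\,z\,\sigma(b)^{-1}
\]
is an algebraic action of $B(k)$ on itself. For $b\in B(\CO)$ we have $b_3=0$, so \eqref{TauConj} gives
\[
b\,(\tau wa)\,\sigma(b)^{-1}=\tau wa'\qquad\text{with $a'\in K$ and $\bar a'=\bar b*\bar a$.}
\]

The stabilizer of $z$ is given by $\sigma(b)=z^{-1}\theta(b)z$. These equations express the $p$-th power of every entry of $b$ as a linear form in the entries of $b$. The algebra they define is spanned by the monomials with all exponents less than $p$, so the stabilizer is finite. Every orbit therefore has full dimension and contains a dense open subset of the irreducible variety $B(k)$. Hence there is only one orbit, and we can achieve $a'\in K_1$. By \eqref{SameTruncation} we get $Z(g)\cong Z(\tau w)$. This holds in particular for $g=w\tau$, and the lemma follows.
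\end{proof}

\subsection{Minimal Dieudonn\'e modules and cocharacters}

Let $\Gamma=\{1,\dots,N\}\times\BZ$. For $c=(i,j)\in\Gamma$ we abbreviate $(i,j\pm n_i)$ to $c\pm n$ and $(i,j\pm m_i)$ to $c\pm m$. Let $D_i$ be the $L$-vector space with basis $e_{(i,1)},\dots,e_{(i,h_i)}$, and let $D=\bigoplus_iD_i$. Define vectors $e_c$ for all $c\in\Gamma$, and semilinear maps $F$ and $V$ on $D$, by
\[
e_{c+n+m}=\epsilon e_c,\qquad Fe_c=e_{c+n},\qquad Ve_c=e_{c+m}.
\]
The lattices $D_i^j=\sum_{l\ge j}\CO e_{(i,l)}$ form a decreasing chain in $D_i$, and
\begin{equation}\label{Shift}
FD_i^j=D_i^{j+n_i},\qquad VD_i^j=D_i^{j+m_i},\qquad\epsilon D_i^j=D_i^{j+h_i}.
\end{equation}
The lattice $D_i^1$ is the minimal Dieudonn\'e module $H_{n_i,m_i}$ of \cite{JO}.

An \emph{isocrystal} is a finite-dimensional $L$-vector space with a $\sigma$-linear bijection $F$. We use the Dieudonn\'e--Manin classification in the following form (see \cite[Chapter II]{Man}, and \cite[Section 2.4 and Appendix B]{Lau} for $k[[t]]$). Isocrystals are semisimple, and the simple ones are classified by their slope. An isocrystal of dimension $h_i$ containing a lattice $\Lambda$ with $F^{h_i}\Lambda=\epsilon^{n_i}\Lambda$ is simple of slope $\nu_i$, hence isomorphic to $D_i$. To say that $M$ has Newton polygon $\CP$ means that $M[1/\epsilon]\cong D$.

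We order $\Gamma$ by declaring $(i,j)\prec(i',j')$ if $i<i'$, or if $i=i'$ and $j>j'$. \emph{Families indexed by a subset of $\Gamma$ are always listed in this order.} We identify $D$ with $L^h$ through the basis $(e_{(1,h_1)},\dots,e_{(1,1)},\dots,e_{(N,h_N)},\dots,e_{(N,1)})$.

\begin{definition}\label{EtaDef}
Let $x_\CP$ be the matrix of $F$ in this basis. For $\lambda\in\BZ^h$, let $\eta_\lambda$ be the permutation $\eta$ which preserves each block and satisfies, for all $r<s$ in a common block,
\[
\lambda_{\eta(r)}>\lambda_{\eta(s)},\qquad\text{or}\qquad\lambda_{\eta(r)}=\lambda_{\eta(s)}\text{ and }\eta(r)<\eta(s).
\]
Put $x_\lambda=\eta_\lambda^{-1}\epsilon^{-\lambda}x_\CP\epsilon^\lambda\eta_\lambda$. We call $\lambda$ \emph{admissible} if $\epsilon^{-\lambda}x_\CP\epsilon^\lambda\in W\epsilon^\mu W$, or equivalently if $x_\lambda\in W\epsilon^\mu W$.
\end{definition}

By \eqref{Shift}, the determinant of $x_\CP$, and hence that of $x_\lambda$, has valuation $d$.

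The set $\Gamma$ is partitioned into the $h$ \emph{classes} $\{i\}\times(j+h_i\BZ)$. A \emph{transversal} is a subset of $\Gamma$ meeting each class exactly once. As in \cite{Zie}, where the idea is attributed to Chen and Viehmann \cite{CV}, we encode such sets by cocharacters.

\begin{lemma}\label{Dictionary}
There is a bijection $\lambda\mapsto C_\lambda$ from $\BZ^h$ to the set of transversals such that $x_\lambda$ is the matrix of $F$ in the basis $(e_c)_{c\in C_\lambda}$ of $D$.
\end{lemma}
\begin{proof}
Renumber the $i$-th block as $1,\dots,h_i$. Column $r$ of $\epsilon^\lambda$ is then $e_{(i,j_r)}$ with $j_r=h_i+1-r+h_i\lambda_r$. Let $C_\lambda$ consist of these pairs $(i,j_r)$ for all $i$ and $r$. Each transversal arises from exactly one $\lambda$ in this way. We have $j_r>j_s$ precisely when $\lambda_r>\lambda_s$, or $\lambda_r=\lambda_s$ and $r<s$. So the columns of $\epsilon^\lambda\eta_\lambda$ are the $e_c$ with $c\in C_\lambda$, in the order $\prec$. Since $\sigma$ fixes $\epsilon^\lambda\eta_\lambda$, the matrix of $F$ in this basis is $x_\lambda$.
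\end{proof}

\section{Compatible filtrations}

\subsection{Definitions}

\begin{definition}[{\cite[Subsection 4.1]{Zie}}]
Let $Z$ be a $1$-truncated Dieudonn\'e module.
\begin{enumerate}[(i)]
\item Let $(G^j)_{j\in\BZ}$ be a decreasing chain of subspaces which equal $Z$ for $j\ll0$ and $0$ for $j\gg0$. It is a \emph{compatible filtration of type $(n_i,m_i)$} if $FG^j\subset G^{j+n_i}$ and $VG^j\subset G^{j+m_i}$ for all $j$, and the induced maps make $\gr Z=\bigoplus_jG^j/G^{j+1}$ a $1$-truncated Dieudonn\'e module.
\item A \emph{compatible filtration with Newton polygon $\CP$} has two parts. The first is a chain $0=Z_0\subset\dots\subset Z_N=Z$ of $1$-truncated Dieudonn\'e submodules in which each $Z_i/Z_{i-1}$ is a $1$-truncated Dieudonn\'e module of dimension $h_i$. The second is a compatible filtration $(G_i^j)_j$ of type $(n_i,m_i)$ on each $Z_i/Z_{i-1}$.
\end{enumerate}
\end{definition}

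\subsection{The filtration associated to a lift}\label{FilSection}

We include a proof of the following fact, using the construction of \cite[Subsection 4.2]{Zie}.

\begin{proposition}\label{LiftToFil}
If a Dieudonn\'e module $M$ has Newton polygon $\CP$, then $M/\epsilon M$ carries a compatible filtration with Newton polygon $\CP$.
\end{proposition}
\begin{proof}
View $M$ as a lattice in $D$. The submodules $M_i=M\cap(D_1\oplus\dots\oplus D_i)$ are stable under $F$ and $V$, and $M_i/M_{i-1}$ is a lattice in $D_i$. So the $Z_i=M_i/\epsilon M_i$ form a chain in $M/\epsilon M$ whose quotients are the truncations of the $M_i/M_{i-1}$. This reduces us to the case $N=1$.

Put $M^j=M\cap D_1^j$, and let $G^j$ be its image in $Z=M/\epsilon M$. By \eqref{Shift}, the maps $F$ and $V$ induce injective maps of degrees $n_1$ and $m_1$ on $\gr M=\bigoplus_jM^j/M^{j+1}$, and $M^j\cap\epsilon M=\epsilon M^{j-h}$. The last equality gives $\gr Z=\gr M/FV(\gr M)$. If $\xi,\zeta\in\gr M$ satisfy $F\xi=FV\zeta$, then $\xi=V\zeta$ by injectivity. Hence $\ker F=\im V$ on $\gr Z$, and symmetrically $\ker V=\im F$.
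\end{proof}

\subsection{Bases associated to a compatible filtration}\label{BasesSection}

The two bases in the next proof are a filtered variant of the normal decompositions in Zink's theory of displays \cite{Zin}. The set $C$ which indexes them is, in each block, the beginning of a semi-module in the language of \cite{JO,Zie}.

\begin{proposition}\label{TwoBases}
Let $M$ be a Dieudonn\'e module whose truncation $Z$ carries a compatible filtration with Newton polygon $\CP$. Then, in some basis of $M$, the matrix of $F$ lies in $\CI x_\lambda$ for an admissible $\lambda$.
\end{proposition}
\begin{proof}
For $c=(i,j)$ put $\gr^c=G_i^j/G_i^{j+1}$, and let $C=\{c\in\Gamma\mid\gr^c\ne0\}$. By hypothesis the sequences
\begin{equation}\label{Exact}
\gr^{c-m}\xrightarrow{\;V\;}\gr^c\xrightarrow{\;F\;}\gr^{c+n}
\end{equation}
are exact. So if $c\in C$, then $C$ contains $c+n$ or $c-m$, and these two distinct elements lie in the same class. Since $Z_i\neq Z_{i-1}$ and $n_i$ generates $\BZ/h_i\BZ$, it follows that $C$ meets all $h$ classes. But $\sum_c\dim\gr^c=h$. Hence $C$ is a transversal $C_\lambda$, and $\gr^c$ is a line for each $c\in C$.

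For $c\in C$, exactly one of $c+n$ and $c-m$ therefore lies in $C$. Call it $c^+$. The map $c\mapsto c^+$ permutes $C$, because $c\mapsto c+n$ permutes the classes. In $D$ we have
\begin{equation}\label{Model}
Fe_c=e_{c^+}\ \text{ if }c^+=c+n,\qquad Fe_c=\epsilon e_{c^+}\ \text{ if }c^+=c-m.
\end{equation}
By Lemma \ref{Dictionary}, the matrix $x_\lambda$ is thus monomial with non-zero entries in $\{1,\epsilon\}$. Its determinant has valuation $d$, so $\lambda$ is admissible.

Say that an element of $M$ has \emph{degree} $(i,j)$ if its reduction lies in $Z_i$ and maps into $G_i^j\setminus G_i^{j+1}$. For each $c\in C$ we choose $u_c\in M$ of degree $c$ and $v_{c^+}\in M$ of degree $c^+$, using \eqref{Exact}:
\begin{itemize}
\item If $c^+=c+n$, then $\gr^{c-m}=0$, so $F\colon\gr^c\to\gr^{c^+}$ is bijective. Take any $u_c$ of degree $c$, and put $v_{c^+}=Fu_c$.
\item If $c^+=c-m$, then $\gr^{c+n}=0$, so $V\colon\gr^{c^+}\to\gr^c$ is bijective. Take any $v_{c^+}$ of degree $c^+$, and put $u_c=Vv_{c^+}$. Then $Fu_c=\epsilon v_{c^+}$.
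\end{itemize}
The preimages in $Z_i$ of the $G_i^j$, for $(i,j)\in C$, form a complete flag of $Z$ which increases with $\prec$. Both $u=(u_c)_{c\in C}$ and $v=(v_c)_{c\in C}$ reduce to bases adapted to this flag. So they are bases of $M$, and as row vectors they satisfy $v=ua$ with $a\in\CI$. Comparison with \eqref{Model} gives $Fu=vx_\lambda=u\,ax_\lambda$.
\end{proof}

\section{Existence of lifts}

\begin{proposition}\label{Triangular}
If $\lambda$ is admissible and $b\in B(\CO)$, then $M_{bx_\lambda}$ has Newton polygon $\CP$.
\end{proposition}
\begin{proof}
Let $\beta$ be the linear automorphism of $D$ with matrix $b$ in the basis $(e_c)_{c\in C_\lambda}$. By Lemma \ref{Dictionary}, the isocrystal of $M_{bx_\lambda}$ is $(D,\beta F)$. As $b$ is upper triangular and integral, $\beta$ preserves each $D_1\oplus\dots\oplus D_i$, and the automorphism $\beta_i$ induced on the quotient $D_i$ satisfies $\beta_ie_{(i,j)}\in D_i^j$ for $(i,j)\in C_\lambda$. Multiplying by powers of $\epsilon$ extends this to all $j\in\BZ$. The same reasoning applies to $b^{-1}$, so $\beta_iD_i^j=D_i^j$ for all $j$. Now \eqref{Shift} gives
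\[
(\beta_iF)^{h_i}D_i^0=D_i^{n_ih_i}=\epsilon^{n_i}D_i^0.
\]
Hence $(D_i,\beta_iF)\cong(D_i,F)$ for each $i$, and $(D,\beta F)\cong(D,F)$ by semisimplicity.
\end{proof}

The next statement contains \cite[Theorem 5.3]{Zie}.

\begin{theorem}\label{Cycle}
For $g\in K\epsilon^\mu K$, these four conditions are equivalent:
\begin{enumerate}[(a)]
\item Some lift of $Z(g)$ has Newton polygon $\CP$.
\item $Z(g)$ carries a compatible filtration with Newton polygon $\CP$.
\item We have $g\sim g'$ for some admissible $\lambda$ and some $g'\in\CI x_\lambda\CI$.
\item $M_{g''}$ has Newton polygon $\CP$ for some $g''\in K_1g$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{LiftToFil} gives (a)$\Rightarrow$(b), Proposition \ref{TwoBases} for $M=M_g$ gives (b)$\Rightarrow$(c), and \eqref{SameTruncation} gives (d)$\Rightarrow$(a).

If (c) holds, then $g=\gamma ax_\lambda\sigma(\gamma)^{-1}$ with $\gamma\in K$ and $a\in\CI$. Erasing the entries of $a$ below the diagonal yields $b\in B(\CO)\cap K_1a$. Since $K_1$ is normal in $K$, the element $g''=\gamma bx_\lambda\sigma(\gamma)^{-1}$ lies in $K_1g$. It satisfies (d) by Proposition \ref{Triangular}.
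\end{proof}

\begin{lemma}\label{Bruhat}
Let $x\in W\epsilon^\mu W$. Some $g\in\CI x\CI$ satisfies condition (c) if and only if $x\in\CI y\CI x_\lambda\CI y^{-1}\CI$ for some admissible $\lambda$ and some $y\in W$.
\end{lemma}
\begin{proof}
Suppose that $\gamma g'\sigma(\gamma)^{-1}\in\CI x\CI$ with $\gamma\in K$ and $g'\in\CI x_\lambda\CI$. The Bruhat decomposition provides $y\in W$ with $\gamma\in\CI y\CI$. Then $\sigma(\gamma)^{-1}\in\CI y^{-1}\CI$, so $x$ lies in the stated product. Conversely, if $x$ lies in that product, then $\CI x\CI$ contains $yg'y^{-1}=yg'\sigma(y)^{-1}$ for some $g'\in\CI x_\lambda\CI$.
\end{proof}

We arrive at Ziegler's theorem.

\begin{theorem}[{\cite[Theorem 5.4]{Zie}}]\label{Main}
For $w\in{}^IW$, these four conditions are equivalent:
\begin{enumerate}[(i)]
\item Some lift of $Z_w$ has Newton polygon $\CP$.
\item $Z_w$ carries a compatible filtration with Newton polygon $\CP$.
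\item For some admissible $\lambda$, the $K$-$\sigma$-conjugacy class of $ww_0w_{0,I}\epsilon^\mu$ meets $\CI\eta_\lambda^{-1}\epsilon^{-\lambda}x_\CP\epsilon^\lambda\eta_\lambda\CI$.
\item For some admissible $\lambda$ and some $y\in W$, we have
\[
ww_0w_{0,I}\epsilon^\mu\in\CI y\CI\,\eta_\lambda^{-1}\epsilon^{-\lambda}x_\CP\epsilon^\lambda\eta_\lambda\,\CI y^{-1}\CI.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (i), (ii) and (iii) are conditions (a), (b) and (c) of Theorem \ref{Cycle} for $g=w\tau$. By Lemma \ref{Bruhat} and Theorem \ref{Cycle}, condition (iv) says that $Z(g)$ has a lift with Newton polygon $\CP$ for some $g\in\CI w\tau\CI$. By Lemma \ref{OneClass}, this is (i).
\end{proof}

\begin{remark}
Only finitely many $\lambda$ need to be tested, as observed in \cite[Lemma 5.5]{Zie}. Indeed, the non-zero entries of $x_\CP$ lie in $\{1,\epsilon\}$, and its underlying permutation $\pi$ is transitive on each block. So an admissible $\lambda$ satisfies $|\lambda_r-\lambda_{\pi(r)}|\le1$ for all $r$. Adding a constant to $\lambda$ on a block does not change $x_\lambda$. We may therefore assume that $0\le\lambda_r<h_i$ on the $i$-th block.
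\end{remark}

\begin{remark}\label{Conventions}
Our conventions correct those printed in \cite{Zie} in two places.

First, \cite[Subsection 2.1]{Zie} gives the entry $1$ of $\mu$ the multiplicity $h-d$. The multiplicity must be $d$, since $\det x_\CP$ has valuation $d$ and otherwise no $\lambda$ would be admissible. We take $I$ to be the type of this $\mu$, as in \cite{Vie}.

Second, \cite[Definition 5.1]{Zie} sorts $\lambda$ increasingly, whereas Definition \ref{EtaDef} sorts it decreasingly. The decreasing order is the one required in the proof of \cite[Theorem 5.3]{Zie}, where initial segments of the reordered basis have to span the steps of the filtration. With the increasing order the theorem is false. To see this, take $\CP=(1/2)$ and $\lambda=(0,1)$, and let $s\in W$ be the transposition. One would get $\eta_\lambda=1$ and $x_\lambda=\left(\begin{smallmatrix}0&\epsilon\\1&0\end{smallmatrix}\right)$, and the identity
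\[
s\mat{1}{1}{0}{1}\mat{0}{\epsilon}{1}{0}s^{-1}=\mat{-1}{1}{0}{1}s\tau\mat{1}{0}{\epsilon}{1}
\]
would give (iv) with $w=y=s$. But $s\tau=\diag(\epsilon,1)$, so $F$ is not nilpotent on $Z_s$, and $Z_s$ has no lift of slope $1/2$.
\end{remark}

\section{Application to affine Deligne--Lusztig varieties}\label{DLSection}

Let $x\in W\epsilon^\mu W$ and $b\in K\epsilon^\mu K$. The affine Deligne--Lusztig variety $X_x(b)$ consists of the cosets $\gamma\CI\in\GL_h(L)/\CI$ with $\gamma^{-1}b\sigma(\gamma)\in\CI x\CI$.

\begin{theorem}[{\cite[Theorem 6.1]{Zie}}]
Suppose that $M_b$ has Newton polygon $\CP$. Then $X_x(b)\neq\emptyset$ if and only if $x\in\CI y\CI x_\lambda\CI y^{-1}\CI$ for some admissible $\lambda$ and some $y\in W$.
\end{theorem}
\begin{proof}
By the Dieudonn\'e--Manin classification, $X_x(b)$ is non-empty exactly when $M_g$ has Newton polygon $\CP$ for some $g\in\CI x\CI$. Since $K_1\subset\CI$, this means that some $g\in\CI x\CI$ satisfies condition (d) of Theorem \ref{Cycle}, or equivalently condition (c). Lemma \ref{Bruhat} concludes the proof.
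\end{proof}

\end{document}
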